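\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rHL}{r_{\textit{HL}}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\erf}{erf}

\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title[An exact formula for Hardy-Littlewood numbers]
{An exact formula for the Ces\`aro average of Hardy-Littlewood numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rHL(n)=\sum_{m_1+m_2^2=n}\Lambda(m_1)$, where $\Lambda$ is the von Mangoldt function. For $k>1$, Languasco and Zaccagnini expanded
\[
 \sum_{n\le N}\rHL(n)\frac{(1-n/N)^k}{\Gamma(k+1)}
\]
in terms of the zeros of the Riemann zeta-function and of Bessel functions of complex order, up to a bounded error. We prove, unconditionally, an exact formula for every $k\ge0$, so that the unweighted sum is included. This range is optimal: for $-1<k<0$ one of the series diverges whenever $N$ is a prime plus a square. We also prove that the double series over zeros and Bessel functions converges absolutely if and only if $k>1/2$. Its two summations can be interchanged for every $k>0$, while for $k=0$ the interchange alters its value by $\Lambda(N)/4$.
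\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the explicit formula of Languasco and Zaccagnini \cite{LZ13,LZ19} for Hardy-Littlewood numbers, that is, sums of a prime and a square. Their formula carries a Ces\`aro weight of order $k>1$. Our aim is to find the full range of $k$ in which it holds, and to turn it into an identity. For an integer $N\ge2$ and a real $k>-1$ we set
\[
 \rHL(n)=\sum_{\substack{m_1+m_2^2=n\\ m_1,m_2\ge1}}\Lambda(m_1),
 \qquad
 R_k(N)=\sideset{}{'}\sum_{n\le N}\rHL(n)\frac{(1-n/N)^k}{\Gamma(k+1)} .
\]
The dash means that the last term of the sum is halved if $k=0$ and omitted otherwise. The terms of the expansion are
\begin{align*}
 \M_1&=\frac{\pi^{1/2}}2\frac{N^{3/2}}{\Gamma(k+5/2)}-\frac12\frac N{\Gamma(k+2)},\\
 \M_2&=-\frac{\pi^{1/2}}2\sum_\rho\frac{\Gamma(\rho)}{\Gamma(k+3/2+\rho)}N^{1/2+\rho},\\
 \M_3&=\frac12\sum_\rho\frac{\Gamma(\rho)}{\Gamma(k+1+\rho)}N^\rho,\\
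 \M_4&=-\frac{\log(2\pi)}2\Bigl(\frac{(\pi N)^{1/2}}{\Gamma(k+3/2)}-\frac1{\Gamma(k+1)}\Bigr),\\
 \M_5&=\frac{N^{3/4-k/2}}{\pi^{k+1}}\sum_{\ell\ge1}
   \frac{J_{k+3/2}(2\pi\ell N^{1/2})}{\ell^{k+3/2}},\\
 \M_6&=-\frac{N^{1/4-k/2}}{\pi^k}\sum_\rho\Gamma(\rho)\frac{N^{\rho/2}}{\pi^\rho}
   \sum_{\ell\ge1}\frac{J_{k+1/2+\rho}(2\pi\ell N^{1/2})}{\ell^{k+1/2+\rho}},\\
 \M_7&=-\log(2\pi)\frac{N^{1/4-k/2}}{\pi^k}\sum_{\ell\ge1}
   \frac{J_{k+1/2}(2\pi\ell N^{1/2})}{\ell^{k+1/2}}.
\end{align*}
Here $J_\nu$ is the Bessel function, $\rho=\beta+i\gamma$ denotes a non-trivial zero of $\zeta(s)$, counted with multiplicity, and $\sum_\rho$ stands for $\lim_{T\to\infty}\sum_{|\gamma|\le T}$. The remainder is built from
\begin{equation}\label{tau-def}
 \tau_k(y)=-\sum_{j\ge1}\Res_{s=-j}\frac{\zeta'}{\zeta}(s)
 \frac{\Gamma(s)}{\Gamma(s+k+1)}y^{s+k},
\end{equation}
which converges for $y\ge2$, and also for $y=1$ if $k>0$. For instance $\tau_0(y)=-\frac12\log(1-y^{-2})$ for $y\ge2$. With $\gamma_0$ denoting Euler's constant, we complete the definition by
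\[
 \tau_0(1)=\tfrac12(\gamma_0+\log\pi),\qquad
 \tau_0(0)=\tfrac12\log(2\pi),\qquad
 \tau_k(0)=0\quad(k>0).
\]
Our principal result is the following.

\begin{Theorem}\label{thm-main}
For every integer $N\ge2$ and every $k\ge0$, all the series above converge and
\begin{equation}\label{main}
 R_k(N)=\sum_{j=1}^7\M_j+E_k(N),
 \qquad\text{where}\quad
 E_k(N)=N^{-k}\sum_{1\le m\le N^{1/2}}\tau_k(N-m^2).
\end{equation}
Moreover $E_k(N)=\Oh_k(N^{-\min(k,1/2)})$, and for no $k\ge0$ can $\Oh$ be replaced by $o$.
\end{Theorem}

The range $k\ge0$ cannot be enlarged, and we can say exactly what happens below it.

\begin{Theorem}\label{thm-neg}
Let $-1<k<0$ and $N\ge2$. If none of the integers $N-m^2$, $0\le m\le N^{1/2}$, is equal to $0$, to $1$ or to a prime power, then all the series converge and \eqref{main} holds. Otherwise at least one of $\M_3$, $\M_6$, $\M_7$ diverges.
\end{Theorem}

The first alternative occurs for $N=214$, for example. The integers for which it occurs have density zero by Davenport-Heilbronn \cite{DH}, and are finite in number if Conjecture H of Hardy-Littlewood \cite{HL} is true.

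The next theorem describes the convergence of the double series. Let $\M_6(T,L)$ be the part of $\M_6$ with $|\gamma|\le T$ and $\ell\le L$, where $L$ is a positive integer, and put
\begin{equation}\label{Phi-def}
 \Phi(v)=\frac{2e^{-i\pi/4}}{\pi^{1/2}}\int_0^ve^{i\xi^2}\,\dx\xi,
 \qquad
 W(\lambda)=-\frac1\pi\int_\lambda^{\infty}\frac{\Im\Phi(v)}v\,\dx v .
\end{equation}
We will see that $W$ is continuous on $[0,\infty)$, with $W(0)=1/4$ and $W(\infty)=0$.

\begin{Theorem}\label{thm-conv}
Let $N\ge2$ and $k\ge0$ be fixed.
\begin{enumerate}
\item[(i)] The double series $\M_6$ converges absolutely if and only if $k>1/2$.
\item[(ii)] If $k>0$, then $\M_6(T,L)\to\M_6$ as $\min(T,L)\to\infty$.
\item[(iii)] If $k=0$, then, as $\min(T,L)\to\infty$,
\[
 \M_6(T,L)=\M_6-\Lambda(N)\,W\bigl(\pi L(N/T)^{1/2}\bigr)+o(1).
\]
\end{enumerate}
\end{Theorem}

Thus for $k=0$ the partial sums with $L=T$ always tend to $\M_6$. The unrestricted double limit exists precisely when $N$ is not a prime power, and summing first over $\rho$ gives $\M_6-\Lambda(N)/4$.

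Finally, the double series is a lower order term in the whole range.

\begin{Theorem}\label{thm-size}
For $k\ge0$ and $\eps>0$ we have $\M_6\ll_{k,\eps}N^{5/6-k/2+\eps}$. Under the Riemann Hypothesis (RH) we have $\M_6\ll_kN^{3/4-k/2}\log^2N$. In particular, unconditionally,
\begin{equation}\label{unweighted}
 \sum_{n\le N}\rHL(n)=\frac23N^{3/2}-\frac N2
 -\frac{\pi^{1/2}}2\sum_\rho\frac{\Gamma(\rho)N^{1/2+\rho}}{\Gamma(3/2+\rho)}
 +\frac12\sum_\rho\frac{N^\rho}\rho+\Oh_\eps(N^{5/6+\eps}).
\end{equation}
\end{Theorem}

Unlike the previous three results, Theorem \ref{thm-size} is not claimed to be best possible.

The formula in \cite[Theorem 1]{LZ13} holds for $k>1$ and consists of $\M_1$, $\M_2$, $\M_3$, $\M_5$ and $\M_6$. As its authors point out in \cite{LZ19}, its error term has to be read as $\Oh_k(N^{1/2})$. In \cite{LZ19}, which also treats powers of primes, they found $\M_7$ and the first part of $\M_4$, and reached the error $\Oh_k(1)$, again for $k>1$. Cantarini, Gambini and Zaccagnini \cite{CGZ20} extended the method to any number of prime powers and squares; in the present case their condition is still $k>1$. In \cite{CGZ24} they replaced the square by any perfect power, using an identity that involves the second derivative of the weight. To our knowledge, no formula containing the Bessel terms was available for any $k<1$. For Goldbach numbers, Br\"udern, Kaczorowski and Perelli \cite{BKP} proved an exact formula for $k>0$ and proposed a conjectural one for $k=0$.

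The proofs in \cite{LZ13,LZ19} use a Laplace integral, and the condition $k>1$ comes from interchanging it with the double series. We work with a finite sum over the squares instead, and insert in each term the explicit formula for the Riesz mean of $\Lambda$. The Bessel functions then come from Poisson summation, applied to one zero at a time. This answers the question, raised in \cite[\S1]{LZ13}, of obtaining the modular terms from finite sums. The idea of reading a double series as an iterated one, whose inner sum is controlled by a finite arithmetic sum, is taken from \cite{BKP}. Identities like \eqref{Poisson} below are classical for real orders; see Chandrasekharan-Narasimhan \cite{CN}. Theorems \ref{thm-conv} and \ref{thm-size} require more work. They depend on a bound for $J_\nu(u)$ which is uniform in both $u$ and $\Im(\nu)$ (Lemma \ref{lem-Bessel}), and on a uniform approximation to the partial sums over $\ell$ (Lemma \ref{lem-Fresnel}).

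We will use two facts from Watson \cite[pages 48 and 199]{Watson}. The first is Poisson's integral
\begin{equation}\label{Bessel-int}
 I(w,u):=\int_{-1}^1(1-t^2)^we^{iut}\,\dx t
 =\pi^{1/2}\Gamma(w+1)\Bigl(\frac2u\Bigr)^{w+1/2}J_{w+1/2}(u),
\end{equation}
valid for $\Re(w)>-1$ and $u>0$. The second is, for fixed $\nu$ and $u\ge1$,
\begin{equation}\label{Bessel-asymp}
 J_\nu(u)=\Bigl(\frac2{\pi u}\Bigr)^{1/2}
 \cos\Bigl(u-\frac{\pi\nu}2-\frac\pi4\Bigr)+\Oh_\nu(u^{-3/2}).
\end{equation}
We often use without comment that there are $\Oh(\log(t+2))$ zeros with $t\le|\gamma|\le t+1$. Implied constants may always depend on $k$.

\section{Settings}

Here $k>-1$ is arbitrary. We write $X=N^{1/2}$ and, for integers $y\ge1$,
\[
 \psi_k(y)=\sideset{}{'}\sum_{n\le y}\Lambda(n)\frac{(y-n)^k}{\Gamma(k+1)},
 \qquad
 Z_k(y;T)=\sum_{|\gamma|\le T}\frac{\Gamma(\rho)}{\Gamma(k+1+\rho)}y^\rho .
\]
The limit of $Z_k(y;T)$ as $T\to\infty$, when it exists, is denoted by $Z_k(y)$. Our starting point is the identity
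\begin{equation}\label{start}
 R_k(N)=N^{-k}\sum_{1\le m<X}\psi_k(N-m^2).
\end{equation}

For $\Re(w)>-1$ let $g_w(t)=(N-t^2)^w$ if $|t|<X$, and $g_w(t)=0$ otherwise. For $\ell\in\Z$ let
\[
 c_w(\ell)=\int_\R g_w(t)e^{2\pi i\ell t}\,\dx t=N^{w+1/2}I(w,2\pi\ell X).
\]
This is an even function of $\ell$. By Euler's Beta integral and \eqref{Bessel-int}, for $\ell\ge1$,
\begin{equation}\label{c-eval}
 \frac{c_w(0)}{\Gamma(w+1)}=\frac{\pi^{1/2}N^{w+1/2}}{\Gamma(w+3/2)},
 \qquad
 \frac{c_w(\ell)}{\Gamma(w+1)}=\frac{N^{w/2+1/4}}{\pi^w}
 \frac{J_{w+1/2}(2\pi\ell X)}{\ell^{w+1/2}} .
\end{equation}
The $c_w(\ell)$ are the Fourier coefficients of the periodic, locally integrable function $\sum_{m\in\Z}g_w(t+m)$. This function is smooth near $t=0$ if $N$ is not a square, and it is H\"older continuous if $\Re(w)>0$. In either case Dini's test at $t=0$ gives
\begin{equation}\label{Poisson}
 \sum_{1\le m<X}(N-m^2)^w=\frac12c_w(0)-\frac12N^w+\sum_{\ell\ge1}c_w(\ell).
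\end{equation}
If $N$ is a square and $w=0$, then $c_0(\ell)=0$ for $\ell\ge1$, and the right-hand side of \eqref{Poisson} exceeds the left-hand side by $1/2$.

\section{Inserting zeros and Poisson summation}\label{inserting}

In this section either $k\ge0$, or $-1<k<0$ and $N$ satisfies the first alternative of Theorem \ref{thm-neg}. In the latter case $N$ is not a square. By Lemma \ref{lem-zeros} below, the limits $Z_{k+1/2}(N)$ and $Z_k(N-m^2)$, $0\le m<X$, exist. In particular $\M_2$ and $\M_3$ converge. Inserting Lemma \ref{lem-explicit} into \eqref{start}, we get
\begin{equation}\label{split}
 R_k(N)=\Sigma_1+\Sigma_2+\Sigma_3+N^{-k}\sum_{1\le m<X}\tau_k(N-m^2),
\end{equation}
where
\begin{gather*}
 \Sigma_1=N^{-k}\sum_{1\le m<X}\frac{(N-m^2)^{k+1}}{\Gamma(k+2)},
 \qquad
 \Sigma_2=-\sum_{1\le m<X}\Bigl(1-\frac{m^2}N\Bigr)^kZ_k(N-m^2),\\
 \Sigma_3=-\log(2\pi)N^{-k}\sum_{1\le m<X}\frac{(N-m^2)^k}{\Gamma(k+1)}.
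\end{gather*}

\subsection{Evaluation of $\Sigma_1$ and $\Sigma_3$}
We use \eqref{c-eval}-\eqref{Poisson} with $w=k+1$ and with $w=k$. This shows that $\M_5$ and $\M_7$ converge, and that
\[
 \Sigma_1=\M_1+\M_5,\qquad \Sigma_3=\M_4+\M_7 .
\]
The only exception is that $\Sigma_3=\M_4+\M_7+\tau_0(0)$ when $k=0$ and $N$ is a square. The extra summand is the term $m=X$ of $E_0(N)$.

\subsection{Evaluation of $\Sigma_2$}
By \eqref{c-eval}, the general term of $\M_6$ is
\begin{equation}\label{a-def}
 a(\rho,\ell)=-N^{-k}\frac{\Gamma(\rho)}{\Gamma(k+1+\rho)}\,c_{k+\rho}(\ell).
\end{equation}
Formula \eqref{Poisson} applies with $w=k+\rho$, since $\beta>0$. Hence $B(\rho)=\sum_{\ell\ge1}a(\rho,\ell)$ converges for every $\rho$. For $j=2,3,6$ let $\M_j(T)$ be the part of $\M_j$ with $|\gamma|\le T$. We multiply \eqref{Poisson} by $-N^{-k}\Gamma(\rho)/\Gamma(k+1+\rho)$ and sum over these finitely many zeros, obtaining
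\begin{equation}\label{key}
 \M_2(T)+\M_3(T)+\M_6(T)
 =-\sum_{1\le m<X}\Bigl(1-\frac{m^2}N\Bigr)^kZ_k(N-m^2;T).
\end{equation}
As $T\to\infty$, every term other than $\M_6(T)$ has a limit. Therefore $\M_6$ converges and $\Sigma_2=\M_2+\M_3+\M_6$. Substituting in \eqref{split} we obtain \eqref{main}.

\section{Evaluation of $E_k(N)$ and conclusion of the proof of Theorem \ref{thm-main}}

Now $k\ge0$. The numbers $\tau_0(y)$, $y=0,1,2,\dots$, are positive and have a finite sum. Hence $E_0(N)\ll1$, while $E_0(N)\ge\tau_0(0)$ if $N$ is a square. This settles the case $k=0$.

Let $k>0$ and $d=N-\lfloor X\rfloor^2$, so that $0\le d\le2X$. For $m\le X-1$ we have $N-m^2\ge X$, and we use \eqref{tau-asymp} below. As $(1-t^2)^{k-1}$ is monotonic and integrable on $(0,1)$,
\[
 \frac1X\sum_{1\le m\le X-1}\Bigl(1-\frac{m^2}N\Bigr)^{k-1}
 \longrightarrow\int_0^1(1-t^2)^{k-1}\,\dx t
 =\frac{\pi^{1/2}\Gamma(k)}{2\Gamma(k+1/2)}
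\]
as $N\to\infty$. It follows that
\begin{equation}\label{E-asymp}
 E_k(N)=N^{-k}\tau_k(d)+
 \Bigl(\frac{\pi^{1/2}}{2\Gamma(k+1/2)}\frac{\zeta'}\zeta(-1)+o(1)\Bigr)N^{-1/2}.
\end{equation}
Since $\tau_k(d)\ll(1+d)^{k-1}$, the first term is $\ll N^{-k}+N^{-(k+1)/2}$, and the upper bound follows. To see that it is attained, recall that $\zeta'(-1)\ne0$. If $k\ge1/2$ we let $N$ run over the squares in \eqref{E-asymp}. If $0<k<1/2$ we fix $d$ with $\tau_k(d)\ne0$, as we may by \eqref{tau-asymp}, and take $N=n^2+d$ with $n\to\infty$. This completes the proof of Theorem \ref{thm-main}.

\section{Negative orders and proof of Theorem \ref{thm-neg}}

Let $-1<k<0$. The first assertion was proved in \S\ref{inserting}. For the second we distinguish three cases.

If $N$ is a square, then \eqref{Bessel-asymp} gives
\[
 \frac{J_{k+1/2}(2\pi\ell X)}{\ell^{k+1/2}}
 =\frac{\cos(\pi(k+1)/2)}{\pi X^{1/2}}\,\ell^{-k-1}+\Oh(\ell^{-k-2}).
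\]
The cosine is positive, so $\M_7$ diverges.

If $N$ is a prime power, then $\M_3$ diverges by Lemma \ref{lem-zeros}(iii).

In the remaining case \eqref{key} is valid, $\M_2$ and $\M_3$ converge by Lemma \ref{lem-zeros}(ii), and $N-m^2$ is $1$ or a prime power for some $m\ge1$. We apply Lemma \ref{lem-zeros}(iii) to the right-hand side of \eqref{key}. If $N-1$ is a square we find $\M_6(T)\sim-b_kN^{-k}T^{-k}\log T$. If it is not, we find
\[
 \M_6(T)=b_kT^{-k}\sum_{1\le m<X}\Lambda(N-m^2)\Bigl(1-\frac{m^2}N\Bigr)^k+\Oh_N(1),
\]
where the sum is positive. Either way $\M_6$ diverges, and Theorem \ref{thm-neg} follows.

\section{Lemmas}

We collect some standard tools first. By Stirling's formula, for $\pm\gamma>0$ and locally uniformly in $k\in\C$,
\begin{equation}\label{Stirling}
 \frac{\Gamma(\rho)}{\Gamma(k+1+\rho)}
 =e^{\mp i\pi(k+1)/2}|\gamma|^{-k-1}\bigl(1+\Oh(|\gamma|^{-1})\bigr).
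\end{equation}
Gonek's uniform version \cite[Theorem 1]{Gonek} of Landau's formula implies, for integers $y\ge2$ and for $T\ge2$, that
\begin{equation}\label{Landau}
 \sum_{0<\gamma\le T}y^\rho=-\frac T{2\pi}\Lambda(y)+\Oh\bigl(y\log^2(yT)\bigr).
\end{equation}
If $\theta$ is real, $|\theta''|\ge\lambda>0$ on an interval, and $F$ has bounded variation there, then over that interval
\begin{equation}\label{vdC}
 \int F(t)e^{i\theta(t)}\,\dx t\ll\lambda^{-1/2}\bigl(\sup|F|+\operatorname{Var}F\bigr).
\end{equation}
This is \cite[Lemma 4.4]{Titchmarsh} followed by partial integration.

\begin{Lemma}\label{lem-zeros}
Let $y\ge1$ be an integer and $T\ge2$.
\begin{enumerate}
\item[(i)] If $k\ge0$, then $Z_k(y)$ exists and
$Z_k(y)-Z_k(y;T)\ll T^{-k}(1+y/T)\log^2(yT)$.
\item[(ii)] If $y\ge2$ and $\Lambda(y)=0$, then $Z_k(y)$ exists and is holomorphic in $k$ for $\Re(k)>-1$.
\item[(iii)] If $-1<k<0$ and $b_k=\sin(\pi k/2)/(\pi k)>0$, then, as $T\to\infty$,
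\[
 Z_k(1;T)\sim b_kT^{-k}\log T,\qquad
 Z_k(y;T)=-b_k\Lambda(y)T^{-k}+\Oh_y(1)\quad(y\ge2).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $y\ge2$ and $T'>T$. We insert \eqref{Stirling}, bound the contribution of its error term trivially, and apply partial summation with \eqref{Landau} and its complex conjugate. Since $2\cos(\pi(k+1)/2)=-2\sin(\pi k/2)$, we get
\[
 Z_k(y;T')-Z_k(y;T)=\frac{\sin(\pi k/2)}\pi\int_T^{T'}\frac{\Lambda(y)}{t^{k+1}}\,\dx t
 +\Oh\bigl(yT^{-\Re(k)-1}\log^2(yT)\bigr),
\]
locally uniformly for $\Re(k)>-1$. By the Riemann-von Mangoldt formula, the same holds for $y=1$ with $-\log(t/2\pi)$ in place of $\Lambda(y)$. All three assertions follow, on noting that the main term vanishes for $k=0$.
\end{proof}

The next lemma is classical for $k\ge0$; compare \cite[\S2.8]{BKP}.

\begin{Lemma}\label{lem-explicit}
Let $y\ge1$ be an integer. Assume that $k\ge0$, or that $-1<k<0$, $y\ge2$ and $\Lambda(y)=0$. Then
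\begin{equation}\label{explicit}
 \psi_k(y)=\frac{y^{k+1}}{\Gamma(k+2)}-y^kZ_k(y)
 -\log(2\pi)\frac{y^k}{\Gamma(k+1)}+\tau_k(y).
\end{equation}
For $k>0$ we also have
\begin{equation}\label{tau-asymp}
 \tau_k(y)=\frac{\zeta'}\zeta(-1)\frac{y^{k-1}}{\Gamma(k)}+\Oh(y^{k-3/2}).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\Re(s)\le2$ and that $s$ has distance at least $1/2$ from $\Z$. Stirling's formula and the reflection formula give $\Gamma(s)/\Gamma(s+k+1)\ll|s|^{-\Re(k)-1}$, locally uniformly in $k\in\C$. If also $\Re(s)\le-1/2$, then $(\zeta'/\zeta)(s)\ll\log(|s|+2)$. Moreover, for $j\ge2$ there is $T_j\in[j,j+1]$ such that $(\zeta'/\zeta)(\sigma\pm iT_j)\ll\log^2j$ for $-1\le\sigma\le2$. For these bounds on $\zeta'/\zeta$ see \cite[Chapter 17]{Davenport}.

Integration over the circle $|s+j|=1/2$ shows that the $j$-th term of \eqref{tau-def} is
\[
 \ll j^{-\Re(k)-1}\log(2j)\,y^{\Re(k)-j+1/2}.
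\]
Hence $\tau_k(y)$ is an entire function of $k$ if $y\ge2$, and the series converges for $y=1$ if $k>0$. Computing the term $j=1$ we get \eqref{tau-asymp}.

For $k>0$, Mellin inversion of the Beta integral gives
\[
 \psi_k(y)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}\zeta(s)
 \frac{\Gamma(s)}{\Gamma(s+k+1)}y^{s+k}\,\dx s .
\]
We apply the residue theorem to the rectangle with vertices $2\pm iT_j$ and $-j-1/2\pm iT_j$. Its left, upper and lower sides contribute $\Oh_y(j^{-k}\log^2j)$. Letting $j\to\infty$ and using $(\zeta'/\zeta)(0)=\log(2\pi)$, we obtain \eqref{explicit}.

For $k=0$ and $y\ge2$, \eqref{explicit} is von Mangoldt's formula \cite[Chapter 17]{Davenport}. For $k=0$ and $y=1$, it is the identity $\sum_\rho\rho^{-1}=1+\frac12\gamma_0-\frac12\log(4\pi)$ of \cite[Chapter 12]{Davenport}. The case $-1<k<0$ follows from the case $k>0$ by analytic continuation, in view of Lemma \ref{lem-zeros}(ii).
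\end{proof}

\begin{Lemma}\label{lem-Bessel}
Let $w=\sigma+i\gamma$ be a complex number with $0\le\sigma\le A$ and $|\gamma|\ge1$. For $u\ge0$ we have
\[
 I(w,u)\ll_A|\gamma|^{-1/2}\bigl(1+u/|\gamma|\bigr)^{-\sigma-1}.
\]
\end{Lemma}

\begin{proof}
Fix a smooth function $\phi$, supported in $[1/2,2]$, with $\sum_{j\ge0}\phi(2^jx)=1$ for $0<x\le1$. Then $I(w,u)$ is the sum over $h=1,1/2,1/4,\dots$ of the integrals $I_h=\int F_h(t)e^{i\theta(t)}\,\dx t$, where
\[
 F_h(t)=\phi\Bigl(\frac{1-t^2}h\Bigr)(1-t^2)^\sigma,
 \qquad
 \theta(t)=\gamma\log(1-t^2)+ut .
\]
The set where $h/2\le1-t^2\le2h$ consists of at most two intervals, of length $\ll h$. On this set $F_h^{(n)}\ll_{A,n}h^{\sigma-n}$ for $n\ge0$, and
\[
 |\theta'-u|\le4|\gamma|/h,\qquad
 |\theta''|\gg|\gamma|h^{-2},\qquad
 \theta^{(n)}\ll_n|\gamma|h^{-n}\quad(n\ge2).
\]
By \eqref{vdC} we have $I_h\ll h^{\sigma+1}|\gamma|^{-1/2}$. Summing over $h$ proves the lemma if $u\le8|\gamma|$.

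Otherwise let $h_0=8|\gamma|/u$. The terms with $h<h_0$ contribute $\ll h_0^{\sigma+1}|\gamma|^{-1/2}$. For $h\ge h_0$ we have $\theta'\ge u/2$ and $\theta^{(n)}\ll_nuh^{1-n}$, so $n$ partial integrations give $I_h\ll_{A,n}h^{\sigma+1}(hu)^{-n}$. With $n=\lceil A\rceil+2$, these terms contribute $\ll h_0^{\sigma+1}|\gamma|^{-n}$.
\end{proof}

\begin{Lemma}\label{lem-Fresnel}
Let $w=\sigma+i\gamma$ with $0\le\sigma\le A$ and $\gamma\ge1$. Let $L\ge0$ be an integer and $U=(2L+1)\pi$. For integers $|m|<X$ put
\[
 p_m=\frac{2m}{N-m^2},\qquad
 q_m=\frac{N+m^2}{(N-m^2)^2},\qquad
 v_m=\frac{U-p_m\gamma}{2(q_m\gamma)^{1/2}} .
\]
Then, uniformly in $L$,
\[
 S_w(L):=\sum_{|\ell|\le L}c_w(\ell)
 =\sum_{|m|<X}(N-m^2)^w\,\Phi(v_m)+\Oh_{N,A}(\gamma^{-1/8}).
\]
\end{Lemma}

\begin{proof}
Constants in this proof may depend on $N$ and $A$. We have
\[
 S_w(L)=\int_{-X}^X(N-t^2)^\sigma e^{i\gamma f(t)}\,\frac{\sin Ut}{\sin\pi t}\,\dx t,
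\]
where $f(t)=\log(N-t^2)$, so that $-f''(t)=2(N+t^2)/(N-t^2)^2\ge2/N$. Let $\delta=\gamma^{-3/8}/(4N)$. Every integer other than $\pm X$ has distance at least $1/(2X+1)\ge2\delta$ from $\pm X$. We split the range of integration into three parts.

\emph{Points at distance at least $\delta$ from $\Z$.} These form $\Oh(1)$ intervals. On each of them the supremum and the variation of $(N-t^2)^\sigma/\sin\pi t$ are $\ll\delta^{-1}$. By \eqref{vdC} with $\theta(t)=\gamma f(t)\pm Ut$, their contribution is $\ll\gamma^{-1/2}\delta^{-1}\ll\gamma^{-1/8}$.

\emph{Points $t=m+s$ with $|m|<X$ and $|s|\le\delta$.} By Taylor's formula,
\[
 g_w(m+s)=g_w(m)e^{-i(ps+qs^2)}+\Oh(|s|+\gamma|s|^3),
 \qquad p=p_m\gamma,\quad q=q_m\gamma .
\]
The kernel $\sin Ut/\sin\pi t$ has period $1$ and equals $\sin(Us)/(\pi s)+\Oh(1)$. So the contribution of this interval is
\[
 g_w(m)\int_{-\delta}^\delta e^{-i(ps+qs^2)}\frac{\sin Us}{\pi s}\,\dx s
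 +\Oh(\delta+\gamma\delta^3).
\]
By \eqref{vdC}, extending the integral to $\R$ costs $\Oh(\gamma^{-1/2}\delta^{-1})$. All these errors are $\ll\gamma^{-1/8}$. Now we write $\sin(Us)/(\pi s)=(2\pi)^{-1}\int_{-U}^Ue^{ixs}\,\dx x$ and integrate over $s$ first. This is allowed because the truncated integrals over $s$ are uniformly bounded, by \eqref{vdC}. We find
\[
 \int_\R e^{-i(ps+qs^2)}\frac{\sin Us}{\pi s}\,\dx s
 =\frac{e^{-i\pi/4}}{2(\pi q)^{1/2}}\int_{-U}^Ue^{i(x-p)^2/(4q)}\,\dx x
 =\frac{\Phi(v_m)+\Phi(v_{-m})}2 .
\]
Since $g_w$ is even, summation over $m$ gives the main term of the lemma.

\emph{Points $t=\pm(X-s)$ with $0<s\le\delta$, when $N$ is a square.} We must bound
\[
 \int_0^\delta\bigl(s(2X-s)\bigr)^w\,\frac{\sin Us}{\sin\pi s}\,\dx s .
\]
The part with $s\le1/(U\gamma)$ is trivially $\ll\gamma^{-1}$. The factor multiplying $\sin Us$ is $\ll s^{-1}$ and its derivative is $\ll\gamma s^{-2}$, so the part with $s\ge\gamma^2/U$ is $\ll\gamma^{-1}$ by partial integration. What remains splits into $\Oh(\log2\gamma)$ intervals, each contained in some $[h,2h]$. On such an interval $|f''(X-s)|\gg h^{-2}$, while $(s(2X-s))^\sigma/\sin\pi s$ has supremum and variation $\ll h^{-1}$. By \eqref{vdC} each contributes $\ll\gamma^{-1/2}$, and the lemma follows.
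\end{proof}

\section{Absolute convergence of $\M_6$}

Here $k\ge0$, and we prove Theorem \ref{thm-conv}(i). For $\sigma,\lambda>0$ the sum $\sum_{\ell\ge1}(1+\ell\lambda)^{-\sigma-1}$ is at most $1/(\sigma\lambda)$, and also at most $(1+1/\sigma)\lambda^{-\sigma-1}$. We take $\sigma=k+\beta$ and $\lambda=X/|\gamma|$. The classical zero-free region and the symmetry of the zeros give $1/\beta\ll\log|\gamma|$. Hence \eqref{a-def}, \eqref{Stirling} and Lemma \ref{lem-Bessel} yield, uniformly in $N$,
\begin{equation}\label{upper}
 \sum_{\ell\ge1}|a(\rho,\ell)|\ll
 N^\beta|\gamma|^{-k-1/2}\min\bigl(1,|\gamma|/X\bigr)^{k+\beta}\log|\gamma| .
\end{equation}
The sum of this over $\rho$ converges if $k>1/2$.

For the converse we compare $\ell^1$ and $\ell^2$ norms, a device familiar from the theory of absolutely convergent Fourier series; see Kahane \cite{Kahane}. Let $N$ be fixed, $0\le k\le1/2$ and $w=k+\rho$. Parseval's identity gives
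\[
 \sum_{\ell\in\Z}|c_w(\ell)|^2=\sum_{|j|<2X}\int_\R g_w(t)\overline{g_w(t+j)}\,\dx t .
\]
The term $j=0$ is at least $2$, because $|g_w(t)|\ge1$ for $|t|\le1$. For $j\ne0$ the integrand is $\Oh_N(1)$, and it has phase $\gamma(f(t)-f(t+j))$ on the open interval where it does not vanish. This phase has no stationary point, since $f'$ is strictly decreasing. By partial integration, the integral over any fixed compact subinterval is $\ll|\gamma|^{-1}$, uniformly in $\beta$. So the terms with $j\ne0$ tend to $0$ as $|\gamma|\to\infty$.

On the other hand $c_w(\ell)\ll_N|\gamma|^{-1/2}$ for every $\ell$, by Lemma \ref{lem-Bessel}. For large $|\gamma|$ we conclude that
\[
 \frac12\le\sum_{\ell\ge1}|c_w(\ell)|^2\ll_N|\gamma|^{-1/2}\sum_{\ell\ge1}|c_w(\ell)| .
\]
Thus $\sum_{\ell\ge1}|a(\rho,\ell)|\gg_N|\gamma|^{-k-1/2}\ge|\gamma|^{-1}$. Since $\sum_\rho|\gamma|^{-1}$ diverges, part (i) is proved.

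\section{Interchange of the series over zeros with the series over $\ell$}

We now prove parts (ii) and (iii) of Theorem \ref{thm-conv}. Constants in this section may depend on $N$. The function $\Phi$ is odd, $\Phi'$ is bounded, and by partial integration
\begin{equation}\label{Phi-asymp}
 \Phi(v)-1=-2\cdot\mathbf 1_{v<0}+\Oh\bigl((1+|v|)^{-1}\bigr).
\end{equation}
In particular $\Phi$ is bounded. So Lemma \ref{lem-Fresnel} and \eqref{Stirling} give $\sum_{1\le\ell\le L}a(\rho,\ell)\ll|\gamma|^{-k-1}$, uniformly in $L$. For $k>0$ this majorant is summable over $\rho$, and (ii) follows by dominated convergence.

Let $k=0$ from now on. By \eqref{Poisson}, $S_\rho(L)\to\sum_{|m|<X}(N-m^2)^\rho$ as $L\to\infty$. Pairing conjugate zeros, we can therefore write
\begin{equation}\label{difference}
 \M_6(T)-\M_6(T,L)=\sum_{|m|<X}\Re(H_m)+\Re\sum_{0<\gamma\le T}\frac{\eta_\rho(L)}\rho,
\end{equation}
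where $\eta_\rho(L)$ is the error term in Lemma \ref{lem-Fresnel} with $w=\rho$, and
\[
 H_m=\sum_{0<\gamma\le T}\frac{(N-m^2)^\rho}\rho\bigl(\Phi(v_m)-1\bigr).
\]
For each fixed $\rho$ we have $\Phi(v_m)\to1$, and so $\eta_\rho(L)\to0$, as $L\to\infty$. As $\eta_\rho(L)\ll\gamma^{-1/8}$, dominated convergence shows that the last sum in \eqref{difference} tends to $0$ as $L\to\infty$, uniformly in $T$.

\subsection{Evaluation of $H_m$ for $m\ne0$}
Let $V=U/|p_m|$, so that $|v_m|\gg|V-\gamma|\gamma^{-1/2}$. For large $L$, the error term in \eqref{Phi-asymp} contributes
\[
 \ll\sum_{\gamma>0}\frac1\gamma\min\Bigl(1,\frac{\gamma^{1/2}}{|V-\gamma|}\Bigr)
 \ll V^{-1/2}\log^2V,
\]
as one sees by treating the ranges $\gamma<V/2$, $V/2\le\gamma\le2V$ and $\gamma>2V$ separately. Further, $v_m<0$ exactly when $m>0$ and $\gamma>V$. So the main term in \eqref{Phi-asymp} is present only if $m>0$ and $T>V$, and then its contribution to $\Re(H_m)$ is
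\[
 Z_0(N-m^2;V)-Z_0(N-m^2;T)\ll V^{-1}\log^2V
\]
by Lemma \ref{lem-zeros}(i). Hence $\Re(H_m)\to0$ as $L\to\infty$, uniformly in $T$.

\subsection{Evaluation of $H_0$}
Let $Y=NU^2/4$, so that $v_0=(Y/\gamma)^{1/2}$, and let
\[
 F(t)=\frac{\Phi((Y/t)^{1/2})-1}{it}.
\]
Since $\rho^{-1}=(i\gamma)^{-1}+\Oh(\gamma^{-2})$, dominated convergence gives $H_0=\sum_{0<\gamma\le T}N^\rho F(\gamma)+o(1)$ as $L\to\infty$, uniformly in $T$. We have
\[
 F(t)\ll\min\bigl(t^{-1},(tY)^{-1/2}\bigr),\qquad
 F'(t)\ll t^{-2}+Y^{1/2}t^{-5/2}.
\]
We claim that
\[
 \sum_{0<\gamma\le T}N^\rho F(\gamma)
 =-\frac{\Lambda(N)}{2\pi}\int_0^TF(t)\,\dx t+\Oh(Y^{-1/4}\log^2Y).
\]
Indeed, the range up to $Y^{1/2}$ contributes $\ll Y^{-1/4}\log Y$ to both the sum and the integral. In the remaining range, if there is one, partial summation with \eqref{Landau} gives the main term with an error
\[
 \ll Y^{-1/2}\log^2Y+\int_{Y^{1/2}}^\infty|F'(t)|\log^2t\,\dx t\ll Y^{-1/4}\log^2Y .
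\]
Now $\Re F(t)=t^{-1}\Im\Phi((Y/t)^{1/2})$. The substitution $v=(Y/t)^{1/2}$ and \eqref{Phi-def} give
\[
 \Re(H_0)=\Lambda(N)\,W\bigl(\pi(L+1/2)(N/T)^{1/2}\bigr)+o(1).
\]
Since $\Phi(v)/v$ is bounded, $W$ is Lipschitz on $[0,\infty)$, and we may replace $L+1/2$ by $L$ when $T\to\infty$. Part (iii) now follows from \eqref{difference}, because $\M_6(T)\to\M_6$.

It remains to check the two values of $W$ stated in the Introduction. By \eqref{Phi-asymp} we have $W(\infty)=0$. Next, $\Phi(v)=\erf(e^{-i\pi/4}v)$. We integrate the entire function $\erf(z)/z$ around the sector $|z|\le R$, $|\arg z|\le\pi/4$. On the arc $\erf(z)\to1$ uniformly as $R\to\infty$. Hence $2i\int_0^\infty v^{-1}\Im\Phi(v)\,\dx v+i\pi/2=0$, that is, $W(0)=1/4$.

\section{Order of magnitude of $\M_6$}

In this last section $k\ge0$ and $N$ is large, and we prove Theorem \ref{thm-size}. From \eqref{key} and Lemma \ref{lem-zeros}(i) we obtain
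\begin{equation}\label{tail}
 \M_6=2\Re\sum_{0<\gamma\le T}B(\rho)+\Oh(N^{3/2}T^{-k-1}\log^2N)
 \qquad(X\le T\le N).
\end{equation}
We divide these zeros into the block $0<\gamma\le X$, for which we set $V=X$, and the blocks $V<\gamma\le\min(2V,T)$ with $V=2^jX<T$, $j\ge0$. In every block \eqref{upper} gives
\begin{equation}\label{pointwise}
 B(\rho)\ll N^{\max(\beta,1/2)-k/2}V^{-1/2}\log N .
\end{equation}

We also need a mean square bound. Let $x_m=1-m^2/N$ and $G(s)=\frac12+\sum_{1\le m<X}x_m^{k+s}$. By \eqref{c-eval}, \eqref{Poisson} and \eqref{Stirling},
\[
 B(\rho)\ll N^\beta\gamma^{-k-1}\bigl(|G(\rho)|+X\gamma^{-1/2}\bigr).
\]
Montgomery and Vaughan \cite[Corollary 2]{MV} proved that the integral of $|\sum_ma_me^{i\lambda_mt}|^2$ over an interval of length $H$ is $\ll\sum_m|a_m|^2(H+\delta_m^{-1})$, where $\delta_m=\min_{n\ne m}|\lambda_n-\lambda_m|$. For $\lambda_m=\log x_m$, $0\le m<X$, we have $\delta_m\gg(m+1)/N$. Also $\sum_{0\le m<X}x_m^{-1/2}\ll X$, by comparison with an integral and the bound $x_m\ge1/N$. So, uniformly for $\sigma\ge-1/4$,
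\[
 \int_0^{3V}|G(\sigma+it)|^2\,\dx t
 \ll\sum_{0\le m<X}x_m^{-1/2}\Bigl(V+\frac N{m+1}\Bigr)\ll VX+N\log N .
\]
Now $|G(\rho)|^2$ is at most the mean of $|G|^2$ over the disc $|s-\rho|\le1/4$, and a point lies in $\Oh(\log N)$ of the discs with $V<\gamma\le2V$. Hence, for $X\le V\le N$,
\begin{equation}\label{meansquare}
 \sum_{V<\gamma\le2V}N^{-2\beta}|B(\rho)|^2
 \ll N^{-k}\,\frac XV\Bigl(1+\frac{X\log N}V\Bigr)\log N .
\end{equation}

Assume RH and take $T=N$. By \eqref{pointwise}, the first block contributes $\ll N^{3/4-k/2}\log^2N$. By \eqref{meansquare} and the Cauchy-Schwarz inequality, each other block contributes
\[
 \ll N^{3/4-k/2}\bigl(1+(XV^{-1}\log N)^{1/2}\bigr)\log N .
\]
Summing over $V$ and using \eqref{tail}, we get the conditional bound.

For the unconditional bound take $T=N^{2/3}$, so that the error in \eqref{tail} is admissible. We split each block into $\Oh(\log N)$ classes of the form $\sigma\le\max(\beta,1/2)<\sigma+1/\log N$, with $1/2\le\sigma\le1$. By Ingham's density theorem \cite{Ingham}, a class contains $\ll V^\alpha\log^5V$ zeros, where $\alpha=3(1-\sigma)/(2-\sigma)$. Write $V=N^\lambda$, so that $1/2\le\lambda\le2/3$. By \eqref{pointwise} on the one hand, and by \eqref{meansquare} with the Cauchy-Schwarz inequality on the other, the class contributes $\ll_\eps N^{\min(e_1,e_2)-k/2+\eps}$, where
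\[
 e_1=\sigma+\lambda\Bigl(\alpha-\frac12\Bigr),\qquad
 e_2=\sigma+\frac14+\frac{\lambda(\alpha-1)}2 .
\]
For the first block \eqref{pointwise} alone suffices, as $e_1\le e_2$ when $\lambda=1/2$.

We show that $\min(e_1,e_2)\le5/6$. If $\sigma\le2/3$, then $\alpha\ge3/4$ and
\[
 \frac{e_1+2e_2}3=\sigma+\frac16+\frac{2\lambda}3\Bigl(\alpha-\frac34\Bigr)
 \le\sigma+\frac16+\frac{2/3-\sigma}{2-\sigma}\le\frac56 .
\]
If $\sigma\ge2/3$, we use the fact that $e_1$ is linear in $\lambda$. Its values at $\lambda=2/3$ and $\lambda=1/2$ are, respectively,
\[
 \frac56-\frac{(2\sigma-1)(3\sigma-2)}{6(2-\sigma)}\le\frac56
 \qquad\text{and}\qquad
 \frac{13}4-(2-\sigma)-\frac3{2(2-\sigma)}\le\frac{13}4-\sqrt6<\frac56 .
\]
This proves the unconditional bound for $\M_6$.

Finally, let $k=0$. Then $\M_4\ll X$, and $\M_5\ll X$ by \eqref{Bessel-asymp}. Moreover $\M_7=-\log(2\pi)\sum_{\ell\ge1}\sin(2\pi\ell X)/(\pi\ell)\ll1$ and $\rHL(N)\le X\log N$. Hence \eqref{unweighted} follows from Theorem \ref{thm-main}, and the proof of Theorem \ref{thm-size} is complete.

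\end{document}
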